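\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Lagrangian stretching and the analyticity radius]
{Exponential shrinking of the analyticity strip in two-dimensional Euler flows with entire data}
\author{Claude}
\date{Autonomous unpublished manuscript}

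\begin{document}

\begin{abstract}
We prove that the Euler equation on \(\T^2\) can create complex
singularities from entire initial data and drive them toward the real
domain exponentially fast. For every \(0<\gamma<1\), there are entire
initial vorticities, arbitrarily close to the cellular state
\(2\sin x_1\sin x_2\), whose solutions satisfy
\[
  0<\rad(\omega(t))\leq e^{-\gamma t}
\]
for all \(t\geq0\) outside a set of finite measure. For these data, this
establishes the upper bound in the exponential law observed numerically by
Sulem, Sulem, and Frisch in 1983.

The result follows from a comparison that requires no symmetry. For a dense
set of entire data, and outside a set of times of finite measure, the
analyticity radius is at most the reciprocal of the Lipschitz constant of
the flow map, up to a factor that grows as slowly as one wishes. For a
dense set of data of finite radius, the comparison holds at every time with
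a constant factor. The proof finds a Fourier cascade without cancellation
in the leading time coefficients of a Lagrangian perturbation series, and
transfers its lower bounds to late times by potential theory.
\end{abstract}
\maketitle

\section{Introduction}

Periodic solutions of the two-dimensional Euler equation with analytic data
remain analytic for all time. Bardos, Benachour, and Zerner \cite{BBZ}
proved this in 1976, together with the lower bound
\(C^{-1}\exp(-Ce^{Ct})\) for the radius of analyticity. Other proofs and
refinements were given by Levermore and Oliver \cite{LO} and by Kukavica
and Vicol \cite{KV09,KV11}. These estimates limit the speed at which complex
singularities can approach the real domain. They do not show that any
singularity exists, or that it approaches.

The evidence on that side has been numerical. The radius, also called the
width of the analyticity strip, is the exponential decay rate of the
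Fourier spectrum. Sulem, Sulem, and Frisch \cite{SSF} proposed to measure
it in spectral computations, and it has become a standard test for
singularity formation; see \cite{FMB,BB}. For two-dimensional Euler flow
they found that it decreases exponentially in time. Such computations
usually start from entire data, which have no singularity at any finite
complex point. High-precision studies \cite{FMB,MBF,PMFB} strongly indicate
that the nonlinearity creates singularities at once.

This leads to the following problem.

\begin{quote}
Can a solution of the Euler equation on \(\T^2\) with entire initial data
have an analyticity strip that shrinks to the real domain, and can it do so
at an exponential rate?
\end{quote}

Growth of real derivatives does not decide the problem. The function
\(\sin(x_1-t\sin x_2)\) has arbitrarily fine scales and is entire for every
\(t\). An upper bound for the radius at one time requires lower bounds for
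infinitely many exponentially small Fourier coefficients, which lie below
the error of any approximate solution of finite order. Moreover, these
bounds are needed at late times, when no accurate description of the
solution is available.

We answer both parts of the question affirmatively, in two steps:
\begin{enumerate}
\item For a dense set of entire data, we bound the analyticity radius from
above in terms of the stretching of the real Lagrangian flow.
\item Near the cellular flow, we use this comparison to obtain entire data
whose analyticity strip shrinks exponentially, at any rate below the
hyperbolic exponent of the cell.
\end{enumerate}
For entire data, both bounds hold outside a set of times of finite measure.

\subsection*{Notation}

We give \(\T^2=(\R/2\pi\Z)^2\) its Haar probability measure and write
\[
 \widehat f(k)=\int_{\T^2}f(x)e^{-ik\cdot x}\,dx,\qquad
 \langle f,h\rangle=\int_{\T^2}fh\,dx,\qquad
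 \{f,h\}=\partial_1f\,\partial_2h-\partial_2f\,\partial_1h.
\]
Vectors carry the Euclidean norm and matrices the operator norm. The
projection onto the frequencies \(\abs k>L\) is \(\Pi_{>L}\), and
\(\Delta^{-1}\) acts on functions of mean zero.

For \(\delta>0\), let \(X_\delta\) be the space of periodic functions that
are holomorphic for \(\abs{\im x}<\delta\) and satisfy
\[
 \norm f_{X_\delta}=\sup_{\abs y<\delta}\norm{f(\cdot+iy)}_{H^2}<\infty.
\]
The algebra property of \(H^2\) and Cauchy's formula give, with an absolute
constant \(C\),
\begin{equation}\label{eq:scale}
 \norm{fh}_{X_\delta}\leq C\norm f_{X_\delta}\norm h_{X_\delta},
 \qquad
 \norm{\partial_jf}_{X_\delta}\leq\frac{\norm f_{X_{\delta'}}}{\delta'-\delta}
 \quad(\delta<\delta').
\end{equation}
The analyticity radius is \(\rad(f)=\sup\{\delta:f\in X_\delta\}\), and
\(f\) is entire when \(\rad(f)=\infty\). Since
\(|\widehat f(k)|\leq e^{-\delta\abs k}\norm f_{X_\delta}\), we have
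\begin{equation}\label{eq:tail}
 \norm{\Pi_{>L}f}_{L^2}=O(e^{-\rho L})\quad\text{as }L\to\infty,
 \qquad\text{whenever }0<\rho<\rad(f).
\end{equation}
A \emph{datum} always means a real-analytic, real-valued function of mean
zero. The set of data with \(\norm{\omega_0}_{X_1}\leq R\) is denoted by
\(\mathcal U_R\). A function is \emph{doubly odd} if it is odd in \(x_1\)
and odd in \(x_2\).

\subsection*{Main results}

We study the vorticity equation
\begin{equation}\label{eq:Euler}
 \partial_t\omega+u\cdot\nabla\omega=0,\qquad
 u=\nabla^\perp\Delta^{-1}\omega,\qquad
 \omega(0)=\omega_0,
\end{equation}
where \(\nabla^\perp=(-\partial_2,\partial_1)\). The velocity and the
vorticity have the same radius. Let \(\Phi_t\) be the flow map of \(u\),
with Jacobian matrix \(\nabla\Phi_t\), and define the stretching factor
\[
 \Lambda(t)=\max_{a\in\T^2}\norm{\nabla\Phi_t(a)}\geq1.
\]
In the first theorem, \(\omega\) and \(\Lambda\) both refer to the solution
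with datum \(\omega_0\).

\begin{theorem}\label{thm:general}
Let \(\omega^*\) be an entire datum, let \(r\geq1\), and let \(\eta>0\).
\begin{enumerate}
\item[(a)] Let \(g:[0,\infty)\to[1,\infty)\) be nondecreasing and unbounded.
There are an entire datum \(\omega_0\) with
\(\norm{\omega_0-\omega^*}_{X_r}\leq\eta\) and a set
\(E\subset[0,\infty)\) of finite measure such that
\begin{equation}\label{eq:general-a}
 \rad(\omega(t))\leq\frac{g(t)}{\Lambda(t)}\qquad(t\geq0,\ t\notin E).
\end{equation}
Moreover, \(\rad(\omega(t))<\infty\) for almost every \(t>0\).
\item[(b)] There is a datum \(\omega_0\) with
\(\norm{\omega_0-\omega^*}_{X_r}\leq\eta\) such that
\begin{equation}\label{eq:general-b}
 \rad(\omega(t))\leq\frac{48r}{\Lambda(t)}\qquad\text{for every }t\geq0.
\end{equation}
\end{enumerate}
In both cases \(\omega_0-\omega^*\) is doubly odd.
\end{theorem}

The difference \(\omega_0-\omega^*\) is a lacunary Fourier series with
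independent random coefficients, and the conclusions hold almost surely.

The vorticity \(2\sin x_1\sin x_2\) is stationary. Its velocity
\((\sin x_1\cos x_2,-\cos x_1\sin x_2)\) has a hyperbolic point at the
origin with exponents \(\pm1\).

\begin{theorem}\label{thm:cell}
Let \(0<\gamma<1\), \(r\geq1\), and \(\eta>0\). There are a datum
\(\omega_0\) with \(\norm{\omega_0-2\sin x_1\sin x_2}_{X_r}\leq\eta\) and a
set \(E\subset[0,\infty)\) of finite measure such that the solution of
\eqref{eq:Euler} satisfies
\[
 \rad(\omega(0))=\infty,\qquad
 0<\rad(\omega(t))\leq e^{-\gamma t}\quad(t\geq0,\ t\notin E).
\]
In particular, \(\inf_{t\leq s\leq t+1}\rad(\omega(s))\leq e^{-\gamma t}\)
for every sufficiently large \(t\).
\end{theorem}

\subsection*{Relation to previous work}

The earlier examples of a decreasing radius that we know for the Euler
equations rest on passive transport. Kukavica and Vicol
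\cite[Remark~1.3]{KV11} used a three-dimensional shear flow, whose vertical
component has poles at time zero, to obtain a radius of order \(1/t\); see
also Constantin, Kukavica, and Vicol \cite{CKV}. Complex singularities of
the flow maps of steady planar solutions were studied by Pauls and
Matsumoto \cite{PM}. An example of Shnirelman, recorded in \cite{CKV},
shows that the flow map of the cellular state is singular at distance
\(\log\frac{e^t+1}{e^t-1}\) from the real domain. A passive third velocity
component can inherit these singularities, but the planar solution itself
stays entire. In \eqref{eq:Euler} there is no passive component, and the
feedback of the vorticity on the velocity is not small near a complex
singularity. To our knowledge, no earlier result gives a solution of
\eqref{eq:Euler} with entire data whose radius has infimum zero.

Chen, Li, Nguyen, and Zhang \cite{CLNZ} obtained a finite radius at a
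prescribed small time for a dissipative quasi-geostrophic equation
projected onto a sparse set of modes. They normalize signs so that the
interactions along an infinite chain are positive, and then bound the
coefficients on the chain from below. Lemma~\ref{lem:cascade} uses this
device in a linear setting. We have no projection to remove the other
interactions, and we separate them by degree instead.

Real small-scale creation near a hyperbolic point fixed by symmetry was
established by Denisov \cite{Den}, Kiselev and \v Sver\'ak \cite{KS}, and
Zlato\v s \cite{Zla}. The stretching estimate in Section~\ref{sec:cell} is
a simple version of their mechanism. Potential theory in auxiliary
parameters is a known way to prove divergence of series in small-divisor
problems; see P\'erez-Marco \cite{Per}. The wave packets in
Section~\ref{sec:radius} are of the type used in analytic microlocal
analysis \cite{Sj}.

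\subsection*{Analytic mechanisms behind the proof}

We add to a reference datum the perturbation
\begin{equation}\label{eq:p}
 p_{K,z}(x)=z_1S(Kx)+z_2Y(Kx),
\end{equation}
where \(K\) is a large integer and
\[
 S=\sin x_1\sin x_2,\qquad Y=\sin2x_1\sin x_2+\sin x_1\sin2x_2.
\]
We then expand the solution in powers of \(z\), using the Lagrangian
coordinates of the reference flow. The coefficient of \(z_1^mz_2\) vanishes
to order \(m\) at \(t=0\). Its leading term does not depend on the reference
flow, and for even \(m\) it has size at least \(30^{-m}\) at a frequency of
length about \(Km\).

In these coordinates the linearized equation loses no derivatives. The
coefficient is therefore holomorphic, and bounded by \(K^{O(m)}\), on a
complex neighborhood of \([0,T]\) that is independent of \(K\). It follows
that a lower bound \(K^{-O(m)}\) survives at most times in \([0,T]\). The
return to Eulerian coordinates multiplies the frequency by about
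\(\Lambda(t)\), with an error of order \(e^{-cKm}\). The constants depend
badly on \(T\), but \(K\) is chosen last, and \(K\) dominates \(\log K\).
For \(z\) of size \(e^{-\sigma K}\), the only significant loss is then the
factor \(e^{-\sigma Km}\). An amplitude of this size at frequency
\(\Lambda(t)Km\) forces a radius of order at most \(\sigma/\Lambda(t)\).

Section~\ref{sec:series} constructs the expansion and bounds its leading
terms from below. Section~\ref{sec:radius} converts these bounds into
Theorem~\ref{thm:general}. Section~\ref{sec:cell} proves
Theorem~\ref{thm:cell}, and Section~\ref{sec:scope} describes what remains
open.

\section{The perturbation series: Lagrangian estimates and a Fourier cascade}
\label{sec:series}

\subsection{A series estimate and the reference flow}

We use the following quantitative form of the persistence of analyticity
\cite{BBZ}; see also \cite{LO,KV09} and \cite[Section~II]{FMB}. For all
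\(R,T>0\) there are \(\delta,C>0\) such that the solution of
\eqref{eq:Euler} satisfies
\begin{equation}\label{eq:BBZ}
 \norm{\omega(t)}_{X_\delta}\leq C
 \qquad(\omega_0\in\mathcal U_R,\ 0\leq t\leq T).
\end{equation}

The next lemma is a version of the abstract Cauchy--Kowalevski theorem
\cite{Nis}. We include the proof because we need a bound for each
homogeneous term. All functions in it have mean zero and may be
complex-valued.

\begin{lemma}[Homogeneous expansion]\label{lem:series}
Let \(\mathcal D\subset\CC\) be a bounded convex open set containing \(0\).
Let \(\mathcal A(t)\) be linear and \(\mathcal B(t)\) bilinear, both
holomorphic in \(t\in\mathcal D\), with
\[
 \norm{\mathcal A(t)f}_{X_\delta}\leq C_1\norm f_{X_\delta},\qquad
 \norm{\mathcal B(t)(f,h)}_{X_\delta}
 \leq\frac{C_1}{\delta'-\delta}\norm f_{X_{\delta'}}\norm h_{X_{\delta'}}
\]
for \(0<\delta<\delta'\leq\delta_1\). Given \(p\in X_{\delta_1}\), define
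holomorphic functions \(w^{(n)}\) on \(\mathcal D\) by
\begin{equation}\label{eq:hierarchy}
 \partial_tw^{(n)}=\mathcal Aw^{(n)}
 +\sum_{j=1}^{n-1}\mathcal B(w^{(j)},w^{(n-j)}),
\end{equation}
with \(w^{(1)}(0)=p\) and \(w^{(n)}(0)=0\) for \(n\geq2\). Put
\(\kappa=\norm p_{X_{\delta_1}}\),
\(C_2=e^{C_1\operatorname{diam}\mathcal D}\), and \(C_3=40C_1C_2^2\). Then
\begin{equation}\label{eq:series-bound}
 \|w^{(n)}(t)\|_{X_\delta}\leq\frac{C_2\kappa}{n^2}
 \left(\frac{C_3\kappa\abs t}{\delta_1-\delta}\right)^{n-1}
 \qquad(t\in\mathcal D,\ 0<\delta<\delta_1).
\end{equation}
Where \(C_3\kappa\abs t<\delta_1-\delta\), the sum \(w=\sum_nw^{(n)}\)
converges in \(X_\delta\) and solves
\(\partial_tw=\mathcal Aw+\mathcal B(w,w)\), \(w(0)=p\).
\end{lemma}

\begin{proof}
Each equation in \eqref{eq:hierarchy} is a linear differential equation in
\(X_\delta\) with bounded holomorphic coefficient. Gronwall's inequality on
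the segment \([0,t]\) gives the case \(n=1\). For \(n\geq2\), put
\(d=\delta_1-\delta\) and \(\delta'=\delta+d/n\). We have
\[
 \sum_{j=1}^{n-1}\frac1{j^2(n-j)^2}\leq\frac7{n^2},\qquad
 \left(\frac d{\delta_1-\delta'}\right)^{n-2}\leq e.
\]
By the induction hypothesis at width \(\delta'\), the sum in
\eqref{eq:hierarchy} at time \(s\) has \(X_\delta\) norm at most
\[
 \frac{C_1n}d\cdot\frac{7eC_2^2\kappa^2}{n^2}
 \left(\frac{C_3\kappa\abs s}d\right)^{n-2}.
\]
Integrate on \([0,t]\) and multiply by the Gronwall factor \(C_2\). Since
\(7en/(n-1)\leq40\), we obtain \eqref{eq:series-bound}. The last assertion
follows by summing \eqref{eq:hierarchy}.
\end{proof}

Equation \eqref{eq:Euler} has this form with \(\mathcal A=0\) and with
\(\mathcal B\) equal to
\[
 \mathcal B_0(f,h)=-\{\Delta^{-1}f,h\}.
\]
Thus, if \(\omega(t_0)\in X_{\delta_1}\) and \(\delta<\delta_1\), the
solution is holomorphic with values in \(X_\delta\) on a disc about
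\(t_0\). The size of the disc depends only on \(\delta_1-\delta\) and
\(\norm{\omega(t_0)}_{X_{\delta_1}}\). In particular,
\begin{equation}\label{eq:lsc}
 t\longmapsto\rad(\omega(t))\quad\text{is lower semicontinuous.}
\end{equation}

From now until the end of Section~\ref{sec:one}, we fix \(R,T>0\) and a
reference datum \(\bar\omega_0\in\mathcal U_R\). Its solution, velocity,
flow, and stretching factor are \(\bar\omega,\bar u,\bar\Phi,\bar\Lambda\).
The constants \(c,C>0\) depend only on \(R\) and \(T\).

By \eqref{eq:BBZ} and the preceding observation, \(\bar u\) is holomorphic
and bounded on a complex neighborhood of \([0,T]\times\T^2\), uniformly in
\(\bar\omega_0\). By the theory of analytic ordinary differential
equations, the same is true of the periodic function \(\bar\Phi_t(a)-a\) on
a smaller neighborhood. Since \(\det\nabla\bar\Phi_t=1\), the matrix
\[
 G(t,a)=(\nabla\bar\Phi_t(a))^{-1}(\nabla\bar\Phi_t(a))^{-\mathsf T}
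\]
is holomorphic there, and it is uniformly positive definite at real points.
We may therefore choose \(\delta_0=\delta_0(R,T)\in(0,1/2)\) with the
following property. Set
\begin{equation}\label{eq:D}
 \mathcal D=\{t\in\CC:-\delta_0<\re t<T+\delta_0,\ \abs{\im t}<\delta_0\}.
\end{equation}
For \(t\in\mathcal D\) and \(\abs{\im a}<\delta_0\), the map \(\bar\Phi\)
is holomorphic and
\begin{equation}\label{eq:reference}
 \sum_{j=1}^5|\nabla^j\bar\Phi_t(a)|\leq C,\qquad
 \re\bigl(G(t,a)v\cdot\bar v\bigr)\geq c\abs v^2\quad(v\in\CC^2).
\end{equation}

\subsection{Reduction to the coordinates of the reference flow}

Let \(\omega\) be another solution, and write
\(\omega(t)\circ\bar\Phi_t=\bar\omega_0+w(t)\). Composition with the
area-preserving map \(\bar\Phi_t\) preserves means and Poisson brackets,
and it turns \(\Delta\) into
\(\Delta_t=\operatorname{div}(G(t,\cdot)\nabla)\). Since
\[
 (\partial_t+\bar u\cdot\nabla)\omega
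 =-\{\Delta^{-1}(\omega-\bar\omega),\omega\},
\]
equation \eqref{eq:Euler} is equivalent to
\begin{equation}\label{eq:w}
 \partial_tw=-\{\Delta_t^{-1}w,\bar\omega_0\}-\{\Delta_t^{-1}w,w\}.
\end{equation}

We also need the linearization of \eqref{eq:Euler} at \(S\). Because
\(\Delta S=-2S\), we have \(\mathcal B_0(S,S)=0\), and the linearized
operator is
\begin{equation}\label{eq:L}
 \mathcal Lf=\mathcal B_0(S,f)+\mathcal B_0(f,S)
 =\tfrac12\{S,f+2\Delta^{-1}f\}.
\end{equation}
Below, \(\alpha=(\alpha_1,\alpha_2)\) is a nonzero multi-index and
\(\abs\alpha=\alpha_1+\alpha_2\).

\begin{proposition}[Expansion in the amplitudes]\label{prop:expansion}
There is \(K_1=K_1(R,T)\) such that, for every integer \(K\geq K_1\), there
are holomorphic functions \(w_\alpha:\mathcal D\to H^2\), real-valued for
real \(t\), with the following properties. First,
\begin{align}
 \norm{w_\alpha(t)}_{H^2}&\leq K^{4\abs\alpha}
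 &&(t\in\mathcal D),\label{eq:w-bound}\\
 w_{(m,1)}(t)&=\frac{t^m}{m!}(\mathcal L^mY)(K\cdot)+O(t^{m+1})
 &&(t\to0).\label{eq:leading}
\end{align}
Second, if \(z\in[-e^{-K},e^{-K}]^2\), the solution with datum
\(\bar\omega_0+p_{K,z}\) satisfies
\begin{equation}\label{eq:expansion}
 \omega(t)=\bar\omega(t)+\sum_\alpha z^\alpha\,w_\alpha(t)\circ\bar\Phi_t^{-1},
 \qquad \Lambda(t)\leq2\bar\Lambda(t)
 \qquad(0\leq t\leq T).
\end{equation}
\end{proposition}

\begin{proof}
\noindent\emph{Step 1: the elliptic estimate.}
Let \(\delta\leq\delta_0\), and let \(f\in X_\delta\) have mean zero. For
\(t\in\mathcal D\) and \(y\in\CC^2\) with \(\abs{\im y}<\delta\), consider
\[
 \operatorname{div}\bigl(G(t,\cdot+y)\nabla\psi_{t,y}\bigr)=f(\cdot+y)
 \quad\text{on }\T^2.
\]
By \eqref{eq:reference}, the Lax--Milgram lemma, and elliptic regularity,
there is a unique mean-zero solution, and
\(\norm{\psi_{t,y}}_{H^4}\leq C\norm f_{X_\delta}\). It depends
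holomorphically on \((t,y)\). For real \(y\), uniqueness gives
\(\widehat\psi_{t,y}(k)=e^{ik\cdot y}\widehat\psi_{t,0}(k)\), and this
identity extends to complex \(y\). Hence \(\psi_{t,y}\) is the complex
translate of \(\Delta_t^{-1}f\), and
\[
 \norm{\nabla\Delta_t^{-1}f}_{X_\delta}\leq C\norm f_{X_\delta}.
\]
This uniform bound and Cauchy's formula show that \(\nabla\Delta_t^{-1}\)
is holomorphic in \(t\) in operator norm. In view of \eqref{eq:scale},
equation \eqref{eq:w} satisfies the hypotheses of Lemma~\ref{lem:series}
for every \(\delta_1\leq\delta_0\), with \(C_1=C_1(R,T)\).

\smallskip
\noindent\emph{Step 2: convergence.}
Apply the lemma with \(p=p_{K,z}\), \(z\in\CC^2\), \(\delta_1=1/K\), and
\(\delta=1/(2K)\). Then \(\kappa\leq CK^2\abs z\), so
\[
 \|w^{(n)}(t)\|_{X_{1/(2K)}}\leq(CK^3\abs z)^n\qquad(t\in\mathcal D).
\]
The function \(w^{(n)}\) is a homogeneous polynomial
\(\sum_{\abs\alpha=n}z^\alpha w_\alpha\). Cauchy's inequality on
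\(\abs{z_1}=\abs{z_2}=1\) gives \eqref{eq:w-bound} for large \(K\). If
\(z\in[-e^{-K},e^{-K}]^2\), the series converges on all of \(\mathcal D\)
and solves \eqref{eq:w}. Uniqueness for \eqref{eq:Euler} gives the
expansion in \eqref{eq:expansion}.

It follows that
\(\norm{u-\bar u}_{C^1}\leq C\norm{\omega-\bar\omega}_{H^2}\leq CK^4e^{-K}\)
on \([0,T]\). Since \(\bar u\) is bounded in \(C^2\), Gronwall's inequality
gives \(\|\nabla\Phi_t-\nabla\bar\Phi_t\|_{L^\infty}\leq1\) for large
\(K\). Thus \(\Lambda\leq\bar\Lambda+1\leq2\bar\Lambda\).

\smallskip
\noindent\emph{Step 3: the leading term in time.}
By \eqref{eq:series-bound}, \(w^{(n)}=t^{n-1}v_n+O(t^n)\). Compare the
coefficients of \(t^{n-2}\) in \eqref{eq:hierarchy}. The linear term does
not contribute, and \(G(0,\cdot)\) is the identity. Therefore
\[
 v_1=p_{K,z},\qquad
 (n-1)v_n=\sum_{j=1}^{n-1}\mathcal B_0(v_j,v_{n-j})\quad(n\geq2).
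\]
The operator \(\mathcal B_0\) commutes with the dilation
\(f\mapsto f(K\cdot)\). Since \(\mathcal B_0(S,S)=0\), induction gives
\[
 v_{m+1}\equiv\frac{z_1^mz_2}{m!}(\mathcal L^mY)(K\cdot)\pmod{z_2^2}
 \qquad(m\geq1).
\]
This proves \eqref{eq:leading}.
\end{proof}

\subsection{A cascade without cancellation}

The factorial in \eqref{eq:leading} is compensated on the edge of the
Fourier support of \(\mathcal L^mY\), where all contributions have one
sign.

\begin{lemma}\label{lem:cascade}
For every even \(m\geq2\) and each \(n\in\{(m+2,1),(1,m+2)\}\),
\[
 |\widehat{\mathcal L^mY}(n)|\geq30^{-m}\,m!.
\]
\end{lemma}

\begin{proof}
Put \(\nu(q)=1-2\abs q^{-2}\) for \(q\in\Z^2\setminus\{0\}\). Inserting
\(S=-\frac14\sum_{s\in\{\pm1\}^2}s_1s_2e^{is\cdot x}\) into \eqref{eq:L},
we find
\[
 \mathcal Le^{iq\cdot x}
 =\frac{\nu(q)}8\sum_{s\in\{\pm1\}^2}(s_2q_2-s_1q_1)\,e^{i(q+s)\cdot x}.
\]
Hence the spectrum of \(\mathcal L^mY\) lies in \(\abs{q_1}\leq m+2\), and
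only steps with \(s_1=1\) reach the line \(q_1=m+2\). Set
\(b_m(j)=(-1)^{m+1}\widehat{\mathcal L^mY}(m+2,j)\). Then
\(b_0(\pm1)=\pm1/4\), the other values of \(b_0\) vanish, and
\begin{equation}\label{eq:recurrence}
\begin{split}
 8\,b_{m+1}(j)={}&(m+3-j)\,\nu(m+2,j-1)\,b_m(j-1)\\
 &+(m+3+j)\,\nu(m+2,j+1)\,b_m(j+1).
\end{split}
\end{equation}
By induction, \(b_m\) is odd and supported in \(\abs j\leq m+1\). In
particular, \(b_m(0)=0\). For \(1\leq j\leq m+2\), both coefficients in
\eqref{eq:recurrence} are positive. A second induction gives
\(b_m(j)\geq0\) for all \(j\geq0\).

We may therefore keep a single chain of modes. Let \(j_m=1\) for even
\(m\) and \(j_m=2\) for odd \(m\). Since \(\nu(m+2,j_m)\geq3/5\),
\[
 b_{m+1}(j_{m+1})\geq\frac3{40}(m+1)\,b_m(j_m).
\]
Thus \(b_m(1)\geq\frac14(3/40)^mm!\geq30^{-m}m!\) for even \(m\geq2\).
Exchanging \(x_1\) and \(x_2\) fixes \(Y\) and changes \(\mathcal L\) into
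\(-\mathcal L\). This gives the same bound at \((1,m+2)\).
\end{proof}

\section{Upper bounds for the radius: wave packets and lacunary data}
\label{sec:radius}

\subsection{Transport of wave packets}

For \(k\in\Z^2\setminus\{0\}\) and \(b\in\T^2\), define
\[
 \varphi_{k,b}(a)=\exp\bigl(-ik\cdot a-\abs kQ(a-b)\bigr),\qquad
 Q(a)=2-\cos a_1-\cos a_2.
\]
On the real torus \(\abs{\varphi_{k,b}}\leq1\). This function detects the
Lagrangian frequency \(k\) near the label \(b\). The next lemma shows that
it is almost orthogonal to low Eulerian frequencies.

\begin{lemma}\label{lem:packet}
Let \(0\leq t\leq T\) and \(\xi=(\nabla\bar\Phi_t(b))^{-\mathsf T}k\). If
the spectrum of \(f\) lies in \(\{l:\abs l\leq\abs\xi/2\}\), then
\[
 |\langle f\circ\bar\Phi_t,\varphi_{k,b}\rangle|
 \leq Ce^{-c\abs k}\norm f_{L^2}.
\]
\end{lemma}

\begin{proof}
Put \(M=\nabla\bar\Phi_t(b)\) and \(v=M^{-1}\xi/\abs\xi\). Then
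\[
 k\cdot v=\abs\xi,\qquad \abs{Mv}=1,\qquad \abs v\leq C,\qquad
 c\abs k\leq\abs\xi\leq C\abs k.
\]
The integrand is periodic and holomorphic. We may thus replace \(a\) by
\(a-i\tau v\), where \(\tau>0\) is small. Let \(d\) be the distance from
\(a\) to \(b\) in \(\T^2\). By \eqref{eq:reference} and Taylor's formula,
\[
 |\im\bar\Phi_t(a-i\tau v)|\leq\tau+C\tau d+C\tau^2,\qquad
 \re Q(a-b-i\tau v)\geq cd^2-C\tau^2.
\]
Also \(|e^{-ik\cdot(a-i\tau v)}|=e^{-\tau\abs\xi}\), and the
Cauchy--Schwarz inequality gives
\(\abs{f(x)}\leq C\abs k\,e^{\abs\xi\abs{\im x}/2}\norm f_{L^2}\). The
shifted integrand is therefore bounded by \(C\abs k\norm f_{L^2}\) times
the exponential of
\[
 -\tfrac12\tau\abs\xi+\abs k(C\tau d+C\tau^2-cd^2)
 \leq-\tfrac12\tau\abs\xi+C'\tau^2\abs k.
\]
For a small \(\tau=\tau(R,T)\), the right-hand side is at most
\(-c\abs k\). Decreasing \(c\) absorbs the factor \(\abs k\).
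\end{proof}

\subsection{Two sublevel estimates}

We need two classical ways of bounding a Taylor coefficient by values on a
set of positive measure. The first will be used in time, the second in the
amplitudes. Let \(\mathbb P\) be the uniform probability measure on
\(V=[-1,1]^2\).

\begin{lemma}\label{lem:time}
Let \(\mathcal D\) be the rectangle \eqref{eq:D}. For every \(\mu>0\) there
is \(\theta=\theta(\delta_0,T,\mu)>0\) with the following property. Suppose
that \(F\) is holomorphic on \(\mathcal D\), that \(\abs F\leq1\), and that
\(\abs F\leq\tau<1\) on a closed set \(Z\subset[0,T]\) of measure at least
\(\mu\). Then
\[
 \frac{|F^{(m)}(0)|}{m!}\leq(2/\delta_0)^m\tau^\theta\qquad(m\geq0).
\]
\end{lemma}

\begin{proof}
Fix a closed disc \(B\) in the open upper half of \(\mathcal D\). The
Poisson kernel of that half is continuous and positive on \(B\times[0,T]\).
Hence the harmonic measure of \(Z\), seen from any point of \(B\), is at
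least \(c\mu\). The two-constants theorem \cite[Section~4.3]{Ran} gives
\(\abs F\leq\tau^{c\mu}\) on \(B\). The same theorem in
\(\mathcal D\setminus B\) gives \(\abs F\leq\tau^\theta\) for
\(\abs t\leq\delta_0/2\). Cauchy's inequality completes the proof.
\end{proof}

\begin{lemma}\label{lem:Remez}
Let \(P\) be a real polynomial of degree at most \(d\) on \(\R^2\), let
\(\beta\neq0\) be one of its coefficients, and let \(0<\mu<1\). Then
\[
 \mathbb P\left\{\zeta\in V:
 \abs{P(\zeta)}<\tfrac12(\mu/48)^d\abs\beta\right\}\leq\mu.
\]
\end{lemma}

\begin{proof}
Bernstein's growth inequality, applied in each variable, bounds \(\abs P\)
on the complex unit bidisc by \((1+\sqrt2)^{2d}\sup_V\abs P\). Thus
\(\abs\beta\leq6^d\sup_V\abs P\). The Remez inequality of Brudnyi and
Ganzburg \cite{BG} states that
\(\sup_V\abs P\leq(8/\mathbb P(Z))^d\sup_Z\abs P\) for every
\(Z\subset V\) of positive measure. If the set in the lemma had measure
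greater than \(\mu\), these inequalities would give
\(\abs\beta\leq\abs\beta/2\).
\end{proof}

\subsection{One perturbation scale}\label{sec:one}

The following proposition is the main estimate. Its threshold \(K_0\) is
uniform in the reference datum. This will allow us to superpose infinitely
many scales without estimating their mutual interactions.

\begin{proposition}[Radius bound from one scale]\label{prop:one}
Let \(R,T>0\) and \(0<\mu<1\). There is \(K_0=K_0(R,T,\mu)\) such that the
following holds for every integer \(K\geq K_0\), every \(\sigma\geq1\), and
every \(\bar\omega_0\in\mathcal U_R\). For \(\zeta\in V\), let
\(\omega^\zeta\) be the solution with datum
\(\bar\omega_0+e^{-\sigma K}p_{K,\zeta}\), and let \(\Lambda^\zeta\) be its
stretching factor. Then
\[
 (dt\otimes\mathbb P)\left\{(t,\zeta)\in[0,T]\times V:
 \rad(\omega^\zeta(t))>\frac{16\sigma}{\Lambda^\zeta(t)}\right\}
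 \leq(1+T)\mu.
\]
\end{proposition}

\begin{proof}
Every lower bound imposed on \(K\) will depend only on \(R,T,\mu\). Once
\(K\) and \(\sigma\) are fixed, \(m\) ranges over all sufficiently large
even integers. Put
\[
 \varepsilon=e^{-\sigma K},\qquad
 L_m(t)=\tfrac14\bar\Lambda(t)Km,\qquad
 \omega_\alpha(t)=w_\alpha(t)\circ\bar\Phi_t^{-1}.
\]
By \eqref{eq:w-bound}, \(\norm{\omega_\alpha(t)}_{L^2}\leq K^{4\abs\alpha}\)
for \(0\leq t\leq T\).

\smallskip
\noindent\emph{Step 1: a bounded number of packets.}
Let \(h_m=(\mathcal L^mY)(K\cdot)/m!\), and let \(k\) be \(K(m+2,1)\) or
\(K(1,m+2)\). Then \(Km\leq\abs k\leq2Km\), and
\(|\widehat h_m(k)|\geq30^{-m}\) by Lemma~\ref{lem:cascade}. Moreover,
\[
 \int_{\T^2}\langle h_m,\varphi_{k,b}\rangle\,db
 =\widehat h_m(k)\int_{\T^2}e^{-\abs kQ(a)}\,da,
\]
and the last integral is at least \(c/\abs k\). If \(K\geq31\) and \(m\) is
large, some \(b\) therefore satisfies
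\begin{equation}\label{eq:initial-packet}
 \abs{\langle h_m,\varphi_{k,b}\rangle}\geq K^{-m}.
\end{equation}
Since \(h_m\) has period \(2\pi/K\) in each variable,
\eqref{eq:initial-packet} holds on the whole grid \(b+(2\pi/K)\Z^2\).

By \eqref{eq:reference}, there is an integer \(J=J(R,T)\) such that the
values of \((\nabla\bar\Phi_t)^{-\mathsf T}\) at points within distance
\(9/J\) differ by at most \(1/6\) in norm. Let \(K\geq J\). For each of the
\(J^2\) points of \((2\pi/J)\Z^2\) in \(\T^2\), select a nearest point of
the grid above. Every point of \(\T^2\) is within distance \(9/J\) of a
selected point. Doing this for both values of \(k\), we obtain a set
\(\mathcal P_m\) of at most \(2J^2\) pairs \((k,b)\), all satisfying
\eqref{eq:initial-packet}.

We claim that, for every \(t\in[0,T]\), some pair in \(\mathcal P_m\)
satisfies
\begin{equation}\label{eq:stretched}
 |(\nabla\bar\Phi_t(b))^{-\mathsf T}k|
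 \geq\tfrac12\bar\Lambda(t)\abs k\geq2L_m(t).
\end{equation}
Choose \(a\) such that \(M=\nabla\bar\Phi_t(a)\) has norm
\(\bar\Lambda(t)\). Since \(M\) is a \(2\times2\) matrix of determinant
one, \(M^{-\mathsf T}\) has the same norm. Let \(v\) be a unit vector at
which this norm is attained. One coordinate of \(v\) has modulus at least
\(1/\sqrt2>2/3\). For large \(m\), one of the two vectors \(k\) therefore
satisfies
\[
 |M^{-\mathsf T}k|\geq\bar\Lambda(t)\abs{v\cdot k}
 \geq\tfrac23\bar\Lambda(t)\abs k.
\]
Moving from \(a\) to a nearby selected point costs at most
\(\abs k/6\leq\bar\Lambda(t)\abs k/6\). This proves \eqref{eq:stretched}.

\smallskip
\noindent\emph{Step 2: propagation in time.}
For \((k,b)\in\mathcal P_m\), set
\[
 F(t)=K^{-4(m+1)}\langle w_{(m,1)}(t),\varphi_{k,b}\rangle.
\]
By \eqref{eq:w-bound}, \(F\) is holomorphic and \(\abs F\leq1\) on
\(\mathcal D\). By \eqref{eq:leading} and \eqref{eq:initial-packet},
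\(|F^{(m)}(0)|/m!\geq K^{-6m}\). Let \(\theta\) be given by
Lemma~\ref{lem:time} with \(\mu/(2J^2)\) in place of \(\mu\), and put
\(A=7/\theta\). The number \(A\) depends only on \(R,T,\mu\).

Let \(K>2/\delta_0\). If \(\abs F\leq K^{-Am}\) on a subset of \([0,T]\) of
measure at least \(\mu/(2J^2)\), the lemma would give
\(|F^{(m)}(0)|/m!<K^{-6m}\), a contradiction. Hence there is a set
\(E_m\subset[0,T]\) of measure at most \(\mu\) such that
\begin{equation}\label{eq:late-packet}
 |\langle w_{(m,1)}(t),\varphi_{k,b}\rangle|\geq K^{-Am}
 \qquad\bigl(t\in[0,T]\setminus E_m,\ (k,b)\in\mathcal P_m\bigr).
\end{equation}

\smallskip
\noindent\emph{Step 3: return to Eulerian frequencies.}
Fix \(t\in[0,T]\setminus E_m\), write \(L=L_m(t)\), and choose a pair
satisfying \eqref{eq:stretched}. Split \(\omega_{(m,1)}(t)\) at frequency
\(L\), and apply Lemma~\ref{lem:packet} to the low part. Since
\(\bar\Phi_t\) preserves area, \eqref{eq:late-packet} gives
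\[
 K^{-Am}\leq\norm{\Pi_{>L}\omega_{(m,1)}(t)}_{L^2}+Ce^{-cKm}K^{4(m+1)}.
\]
Take \(K\) so large that \(cK\geq(A+5)\log K\). For large \(m\), uniformly
in \(t\), we obtain
\begin{equation}\label{eq:high-coefficient}
 \norm{\Pi_{>L}\omega_{(m,1)}(t)}_{L^2}\geq\tfrac12K^{-Am}.
\end{equation}

\smallskip
\noindent\emph{Step 4: from one coefficient to the full solution.}
Let \(\chi\) be the real function \(\Pi_{>L}\omega_{(m,1)}(t)\) divided by
its \(L^2\) norm. By \eqref{eq:expansion} and \eqref{eq:high-coefficient},
\[
 \langle\omega^\zeta(t),\chi\rangle
 =\beta_0+\sum_\alpha\beta_\alpha\zeta^\alpha,\qquad
 \abs{\beta_\alpha}\leq(K^4\varepsilon)^{\abs\alpha},\qquad
 \beta_{(m,1)}\geq\tfrac12K^{-Am}\varepsilon^{m+1}.
\]
Let \(P\) be the Taylor polynomial of degree \(3m\) of this series.
Increase \(K\) so that
\[
 (2K^4)^3\leq e^{K/2},\qquad K^A(48/\mu)^3\leq e^{K/2},
\]
and note that \(e^{K/2}\leq\varepsilon^{-1/2}\). On \(V\), the remainder is
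at most
\[
 \sum_{n>3m}(n+1)(K^4\varepsilon)^n\leq(2K^4\varepsilon)^{3m}
 \leq\varepsilon^{5m/2}.
\]
By Lemma~\ref{lem:Remez}, outside a set of \(\zeta\) of probability at most
\(\mu\),
\[
 \abs{P(\zeta)}\geq\tfrac14(\mu/48)^{3m}K^{-Am}\varepsilon^{m+1}
 \geq\tfrac14\varepsilon^{3m/2+1}.
\]
For these \(\zeta\) and large \(m\), it follows that
\begin{equation}\label{eq:high-solution}
 \|\Pi_{>L_m(t)}\omega^\zeta(t)\|_{L^2}\geq\varepsilon^{2m}
 =\exp\left(-\frac{8\sigma}{\bar\Lambda(t)}L_m(t)\right).
\end{equation}

\smallskip
\noindent\emph{Step 5: infinitely many frequencies.}
Let \(Z_m\) be the Borel set of \((t,\zeta)\in[0,T]\times V\) at which
\eqref{eq:high-solution} fails. For large even \(m\), its measure is at
most \(\mu+T\mu\). Suppose that
\(\rad(\omega^\zeta(t))>16\sigma/\Lambda^\zeta(t)\). By
\eqref{eq:expansion}, the radius then exceeds \(8\sigma/\bar\Lambda(t)\).
By \eqref{eq:tail}, \((t,\zeta)\) belongs to \(Z_m\) for all large \(m\).
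Fatou's lemma completes the proof.
\end{proof}

\subsection{Lacunary data and proof of Theorem~\ref{thm:general}}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
\noindent\emph{Choice of the scales.}
For \(j\geq1\), put \(r_j=r+j\) in case (a) and \(r_j=r\) in case (b). Set
\(\sigma_j=3r_j\). Choose positive times \(T_1<T_2<\cdots\) tending to
infinity. In case (a), require also that \(g(T_j)\geq16\sigma_j\). Let
\[
 R=\norm{\omega^*}_{X_1}+\eta,\qquad \mu_j=\frac{2^{-j}}{1+T_{j+1}}.
\]
The frequencies of \(p_{K,\zeta}\) have length at most \(\sqrt5K\). Hence,
for \(\zeta\in V\),
\[
 e^{-\sigma_jK}\norm{p_{K,\zeta}}_{X_{r_j}}\leq CK^2e^{-(3-\sqrt5)r_jK}
\]
with an absolute constant \(C\). Choose integers
\(K_j\geq K_0(R,T_{j+1},\mu_j)\), with \(K_{j+1}\geq3K_j\), for which the
right-hand side is at most \(2^{-j}\eta\). Let \(\zeta^1,\zeta^2,\ldots\)
be independent with law \(\mathbb P\), and define
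\begin{equation}\label{eq:datum}
 \omega_0=\omega^*+\sum_{j\geq1}e^{-\sigma_jK_j}p_{K_j,\zeta^j}.
\end{equation}
The sum is doubly odd, and its \(X_r\) norm is at most \(\eta\). In case
(a), it converges in every \(X_\delta\), so \(\omega_0\) is entire.

\smallskip
\noindent\emph{The exceptional times.}
The Fourier coefficients of \(\omega(t)\) and the number \(\Lambda(t)\) are
continuous in \((t,\zeta^1,\zeta^2,\ldots)\). The radius is therefore
jointly measurable. Put
\[
 E^j=\left\{t\in[0,T_{j+1}]:
 \rad(\omega(t))>16\sigma_j/\Lambda(t)\right\}.
\]
Fix all the variables except \(\zeta^j\). Removing the \(j\)-th term from
\eqref{eq:datum} leaves a datum in \(\mathcal U_R\). We apply
Proposition~\ref{prop:one} with this reference datum, and then integrate
over the other variables. The expected Lebesgue measure of \(E^j\)
satisfies
\begin{equation}\label{eq:expectation}
 \mathbb E\,|E^j|\leq2^{-j}.
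\end{equation}
Thus \(\sum_j|E^j|<\infty\) almost surely. Fix such a realization. Almost
every \(t\) then belongs to only finitely many of the sets \(E^j\).

\smallskip
\noindent\emph{Conclusion.}
In case (a), let \(E=[0,T_1]\cup\bigcup_jE^j\), which has finite measure.
If \(t\notin E\) and \(T_j\leq t\leq T_{j+1}\), then
\[
 \rad(\omega(t))\leq\frac{16\sigma_j}{\Lambda(t)}\leq\frac{g(t)}{\Lambda(t)}.
\]
A time at which the radius is infinite belongs to \(E^j\) for all large
\(j\). Such times therefore form a null set.

In case (b), a time at which \eqref{eq:general-b} fails also belongs to
\(E^j\) for all large \(j\), so these times form a null set. By
\eqref{eq:lsc} and the continuity of \(\Lambda\), this set is relatively
open in \([0,\infty)\). Hence it is empty.
\end{proof}

\section{The cellular flow: persistent strain and exponential shrinking}
\label{sec:cell}

It remains to bound the stretching factor from below for all time. We
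combine the classical energy--enstrophy stability argument with the sign of
the vorticity in one cell, as in \cite{Den,KS,Zla}.

\begin{lemma}\label{lem:strain}
For every \(0<\gamma<1\) there is \(\eta>0\) with the following property.
If \(\omega_0=2S+h\) is a doubly odd datum and \(\norm h_{X_1}\leq\eta\),
then \(\Lambda(t)\geq e^{\gamma t}\) for all \(t\geq0\).
\end{lemma}

\begin{proof}
\noindent\emph{Sign.}
The solution remains doubly odd. Its flow fixes the origin and preserves
the cell \(\Omega=(0,\pi)^2\). Since \(h\) vanishes on \(\partial\Omega\),
integration from the nearest corner gives
\[
 \abs h\leq\frac{\pi^2}4\norm{\partial_1\partial_2h}_{L^\infty}S
 \quad\text{in }\Omega.
\]
For small \(\eta\), we thus have \(\omega_0\geq0\) in \(\Omega\). Hence
\(\omega(t)\geq0\) in \(\Omega\) for all \(t\).

\smallskip
\noindent\emph{Stability.}
Write \(\omega(t)=\kappa(t)S+\widetilde\omega(t)\), with
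\(\widetilde\omega\) orthogonal to \(S\). By symmetry, the spectrum of
\(\widetilde\omega\) lies in \(\abs k^2\geq5\). Conservation of energy and
enstrophy implies that \(\sum_k(1-2\abs k^{-2})|\widehat\omega(t,k)|^2\) is
constant. Therefore
\(\frac35\norm{\widetilde\omega(t)}_{L^2}^2\leq\norm h_{L^2}^2\).
Conservation of enstrophy then gives \(\kappa(t)^2=4+O(\eta)\), and
continuity gives \(\kappa(t)=2+O(\eta)\). Thus
\begin{equation}\label{eq:stability}
 \sup_{t\geq0}\norm{\omega(t)-2S}_{L^2}\leq C\eta
\end{equation}
with an absolute constant \(C\).

\smallskip
\noindent\emph{Strain at the origin.}
Let \(\psi=-\Delta^{-1}\omega(t)\). By symmetry,
\(\nabla u(t,0)=\operatorname{diag}(\lambda(t),-\lambda(t))\), where
\(\lambda(t)=\partial_1\partial_2\psi(0)\). On doubly odd functions, the
periodic heat semigroup is the Dirichlet heat semigroup of \(\Omega\). For
\(s>0\), the maximum principle gives
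\[
 \psi-e^{s\Delta}\psi=\int_0^se^{s'\Delta}\omega(t)\,ds'\geq0
 \quad\text{in }\Omega.
\]
The left-hand side vanishes on both axes, so its mixed derivative at the
origin is nonnegative. The functional
\(f\mapsto-\partial_1\partial_2e^{s\Delta}\Delta^{-1}f(0)\) is bounded on
\(L^2\), and it takes the value \(e^{-2s}\) at \(2S\). By
\eqref{eq:stability},
\[
 \lambda(t)\geq\partial_1\partial_2e^{s\Delta}\psi(0)\geq e^{-2s}-C_s\eta.
\]
Choose \(s\) with \(e^{-2s}>\gamma\), and then choose \(\eta\) so that
\(\lambda(t)\geq\gamma\). We conclude that
\[
 \Lambda(t)\geq\norm{\nabla\Phi_t(0)}
 =\exp\int_0^t\lambda(t')\,dt'\geq e^{\gamma t}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cell}]
Choose \(\gamma'\in(\gamma,1)\), and decrease \(\eta\) so that
Lemma~\ref{lem:strain} applies with exponent \(\gamma'\). Apply
Theorem~\ref{thm:general}(a) with \(\omega^*=2S\) and
\(g(t)=e^{(\gamma'-\gamma)t}\). The resulting datum is entire and doubly
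odd. Outside a set of finite measure,
\[
 \rad(\omega(t))\leq g(t)e^{-\gamma't}=e^{-\gamma t}.
\]
The radius is positive by \eqref{eq:BBZ}. Finally, a set of finite measure
cannot contain \([t,t+1]\) for arbitrarily large \(t\). This gives the last
assertion.
\end{proof}

\begin{remark}[Other classes of data]\label{rem:other}
Theorem~\ref{thm:general}(b) and Lemma~\ref{lem:strain} give data of radius
at least \(r\), arbitrarily close to \(2S\), for which
\(\rad(\omega(t))\leq48re^{-\gamma t}\) at every \(t\geq0\).

On a bounded time interval, a trigonometric polynomial suffices. Given
\(T,\mu>0\) and \(0<\gamma<1\), Proposition~\ref{prop:one} with
\(\sigma=1\), Fubini's theorem, and Lemma~\ref{lem:strain} provide a datum
\(2S+e^{-K}p_{K,\zeta}\) such that \(\rad(\omega(t))\leq16e^{-\gamma t}\)
for all \(t\in[0,T]\) outside a set of measure at most \(\mu\). This datum
is a sum of four products of sines, however large \(T\) is.
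\end{remark}

\section{Discussion and open problems}\label{sec:scope}

Theorem~\ref{thm:cell} shows that no general lower bound for the radius on
\(\T^2\) can decay subexponentially, even for entire data.
Theorem~\ref{thm:general} also connects the radius with real small scales.
Indeed, \(\norm{\nabla\omega(t)}_{L^\infty}\leq
\Lambda(t)\norm{\nabla\omega_0}_{L^\infty}\), so any lower bound for the
vorticity gradient that holds on an open set of smooth data yields an upper
bound for the radius on a dense subset. Open sets with superlinear gradient
growth and no symmetry were constructed by Jeong, Yao, and Zhou \cite{JYZ}.

Three questions are not settled here.

\smallskip
\noindent{\it The exact rate.}
We prove only the upper bound in the exponential law. For our solutions, we
have no lower bound better than the double exponential one of \cite{BBZ}.
By Theorem~\ref{thm:general}(b), an exponential lower bound for the radius
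of every analytic solution would force at most exponential stretching for a
dense set of data.

\smallskip
\noindent{\it A fixed trigonometric polynomial.}
The frequency \(K\) in Remark~\ref{rem:other} depends on \(T\), and the
datum \eqref{eq:datum} has infinitely many modes. The proof does not give
the long-time behavior of the radius for a prescribed datum, such as the
stream function \(\cos x_1+\cos2x_2\) used in \cite{FMB,MBF}.

\smallskip
\noindent{\it The exceptional times.}
For entire data, \eqref{eq:lsc} shows that \eqref{eq:general-a} must fail
near \(t=0\). The numbers \(\mu_j\) can be chosen to decrease as fast as
desired, so the later part of \(E\) can be made very thin. We do not know
whether \(E\) can be taken bounded.

\end{document}
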